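\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[round,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Pih}{\Pi^{\mathrm h}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Polynomial-time MCMC for Bayesian ReLU networks\\ with near-minimax risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

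\begin{abstract}
We show that a reversible-jump sampler for shallow Bayesian ReLU networks, started from the prior and annealed for polynomially many steps, returns draws with near-minimax risk. The input dimension $d$ is fixed, the design density is bounded, and the posterior may be ordinary or fractional. Neither the prior nor the sampler uses the regularity of the target. With births and deaths of blocks of units, the squared risk of clipped draws is of order at most $(\log n/n)^{2\beta/(2\beta+d)}$ for every H\"older smoothness $\beta<(d+3)/2$. With Student weights, moves of one unit at a time give the exponent $\min\{2\alpha/(2\alpha+1),1/2\}$ whenever networks of width $k$ and polynomial size approximate the target at rate $k^{-\alpha}$. For $d\geq2$ the cap $1/2$ is sharp: for one smooth design density, chains that change the width by bounded amounts need superpolynomial time to pass it. The guarantees for single-unit moves hold on instances where the chain provably does not mix.
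\end{abstract}

\section{Introduction}

Contraction theorems for Bayesian neural networks describe the exact posterior \citep{kongkim2025,castilloegels2025,nguyen2026}. A user sees something else, namely the output of a Markov chain run for a finite time on a multimodal distribution. \citet{nguyen2026} show that a single prior on shallow ReLU networks of random width gives near-minimax fractional posteriors for H\"older smoothness $\beta\leq1$. They explore these posteriors by adding and deleting hidden units, and leave open whether the computational error can be kept within the statistical risk. We show that it can, in polynomial time and from a cold start, for their Gaussian and Student priors with Poisson width.

The usual route would be a bound on the mixing time. For single-unit moves this route is closed: we exhibit smooth targets for which, after polynomially many steps, the law of the chain and the posterior are asymptotically singular. Estimation requires much less than mixing. To inherit a squared risk $\varepsilon_n^2$, the chain need only come within Kullback--Leibler divergence of order $n\varepsilon_n^2$ of the posterior. We prove that it does so if the responses are scaled up slowly during burn-in.

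The argument has a dynamical part and an analytic part. A reversible chain can dissipate only a limited amount of entropy, so it is rarely at a state that three new units would improve by much more than $\log n$. At all other states the residual is nearly orthogonal to every ridge hat function, since such a function uses three units. The total cost of annealing is then bounded by a Lasso objective over ridge hats, for every design. Fourier analysis bounds this objective by the approximation properties of the target.

There are three results. Theorem~\ref{thm:single} shows that single-unit moves adapt to smoothness, to unknown low-dimensional projections and, more generally, to the rate at which the target can be approximated by networks, down to a squared risk of about $n^{-1/2}$. Theorem~\ref{thm:block} shows that moves of blocks of units, proposed from the prior, attain the near-minimax rate for all $\beta<(d+3)/2$. Theorem~\ref{thm:barrier} shows that large moves are necessary to pass $n^{-1/2}$. For $d\geq2$, single-unit moves therefore attain the minimax H\"older exponent for all bounded design densities if and only if $\beta\leq d/2$. All three theorems include the ordinary posterior.

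We know of no earlier proof that polynomial-time MCMC for a neural-network posterior attains adaptive near-minimax rates. The degree of our polynomial grows linearly in $d$ and is far too large to guide practice.

\subsection{Sampling neural-network posteriors}

Reversible-jump moves are due to \citet{green1995}, and \citet{andrieu2001} combine them with analytic integration of the output layer. \citet{mcdonald2024} sample a shallow-network posterior in polynomial time when the number of parameters is large. They report that they could not combine this with control of the risk. \citet{tiwary2026} prove Poincar\'e and logarithmic Sobolev inequalities for classification networks that are wide relative to the sample size.

In other models, polynomial-time guarantees use restricted-eigenvalue and signal-strength conditions \citep{yang2016} or a warm start \citep{nicklwang2024}. Lower bounds are known for cold starts \citep{bandeira2023} and for tree samplers \citep{kimrockova2023,tan2024}. A barrier at $n^{-1/2}$ also occurs for local minimizers of penalized least squares in linear models \citep{zhang2017}.

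\subsection{Chains that have not mixed}

The idea that limited entropy dissipation makes a slowly mixing chain locally stationary is taken from \citet{liu2024}; see also \citet{balasubramanian2022}. We use it through the identity between entropy production and time asymmetry \citep{crooks1999}. Bounding risk by free energy is standard in PAC-Bayesian and variational theory \citep{zhang2006,alquier2020}, and \citet{harel2025} use the monotonicity of free energy to bound the generalization gap of Markov processes. What we add is a proof that the free energy actually falls to the near-minimax level.

\subsection{Approximation by ridge functions}

The range $\beta<(d+3)/2$ is that of the approximation theorem of \citet{yangzhou2025}. Our decomposition into hats is a ridgelet transform \citep{candes1999}, and its localization near a singular hyperplane follows the idea of \citet{candes2001}. Rates limited by $n^{-1/2}$ are familiar from greedy learning \citep{barron2008}. The analysis of random blocks combines local interpolation with sampling as in \citet{siegelxu2024}; compare \citet{liumaoxu2025}. We prove the versions of these tools that we need.

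\section{Statistical model and posterior}\label{sec:setting}

Fix $d\geq1$ and put $\Xcal=[0,1]^d$. We observe $Y_i=f_0(X_i)+\xi_i$, $i=1,\ldots,n$, where the $X_i\sim P_X$ and $\xi_i\sim\mathrm N(0,1)$ are all independent and $\norm{f_0}_\infty\leq M$. Bold letters denote values at the covariates, so that $\mathbf f=(f(X_i))_{i=1}^n$ and $\norm f_n^2=\norm{\mathbf f}_2^2/n$. We write $\norm\cdot_P$ for the norm of $\Lcal^2(P_X)$ and $\norm\cdot_{\Lcal^2}$ for the Lebesgue norm.

For $w=(u,b)\in\R^d\times\R$ put $\rho_w(x)=\rho(u^\top x+b)$, where $\rho(t)=\max\{t,0\}$. A network of width $k$ is $f=\sum_{m=1}^ka_m\rho_{w_m}$. Under the prior $\Pi$, the width has the law $\pi$ of $1+\mathrm{Poisson}(\lambda)$ for a fixed $\lambda>0$. Given $k$, the \emph{units} $(w_m,v_m)$ are independent with law $\gamma$, and given these the $a_m$ are independent $\mathrm N(0,k^\kappa v_m)$. Under $\gamma$, the variance $v$ and the coordinates of $w$ are independent, with laws given by one row of Table~\ref{tab:families}. The first two rows are priors of \citet{nguyen2026}. The number $\bar v_n$ is used only in the analysis.

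\begin{table}[ht]
\caption{The three prior families. IG denotes the inverse gamma law.}\label{tab:families}
\centering\small
\begin{tabular}{@{}llllll@{}}
\toprule
Family & Coordinates of $w$ & $v$ & $\kappa$ & $a_m$ given $k$ & $\bar v_n$\\
\midrule
Student, $\nu>0$ & $t_\nu$ & $\mathrm{IG}(\nu/2,\nu/2)$ & $0$ & $t_\nu$ & $n^2$\\
Scaled Gaussian & $\mathrm N(0,1)$ & $1$ & $3/d$ & $\mathrm N(0,k^{3/d})$ & $1$\\
Standard Gaussian & $\mathrm N(0,1)$ & $1$ & $0$ & $\mathrm N(0,1)$ & $1$\\
\bottomrule
\end{tabular}
\end{table}

Fix $0<\eta\leq1$. The posterior $\Pi_n^\eta$ is proportional to $e^{-\eta\norm{Y-\mathbf f}_2^2/2}\,\Pi$, and $\eta=1$ gives the ordinary posterior. A \emph{state} $S$ is a list of units, $k(S)$ is its length, and $\Pih$ is its prior law. Given $S$, the posterior of the output coefficients is Gaussian. With $\Sigma_S=k^\kappa\sum_mv_m\boldsymbol\rho_{w_m}\boldsymbol\rho_{w_m}^\top$, Gaussian integration gives
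\begin{equation}\label{eq:collapse}
\int e^{-\eta\norm{Y-\mathbf f}_2^2/2}\,\Pi(\mathrm da\mid S)=e^{-D(S)-E(S)},
\end{equation}
where $D(S)=\frac12\log\det(I+\eta\Sigma_S)$ and
\begin{equation}\label{eq:E}
E(S)=\frac\eta2Y^\top(I+\eta\Sigma_S)^{-1}Y
=\min_a\Bigl\{\frac\eta2\norm{Y-\mathbf f}_2^2+\sum_{m=1}^k\frac{a_m^2}{2k^\kappa v_m}\Bigr\}.
\end{equation}

Constants $c,C$, and those implied by $\lesssim$, may depend on $d$, $\eta$, the prior, the parameters of the target class, and the bound on the design density when one is assumed. They do not otherwise depend on $f_0$ or $P_X$, nor on $n$ or the length of the run. All statements are for sufficiently large $n$.

\section{What the sampler must achieve}

Let $Q$ be any data-dependent law of $(S,a)$. Write $C_M$ for clipping to $[-M,M]$, and define the risk and the free energy of $Q$ by
\[
\Rcal(Q)=\E_{f_0}\int\norm{C_M\circ f-f_0}_P^2\dd Q,\qquad
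\Fcal(Q)=\frac\eta2\int\norm{Y-\mathbf f}_2^2\dd Q+\KL(Q\,\|\,\Pi).
\]
The bound $M$ enters only through this clipping.

\begin{lemma}[Free energy controls risk]\label{lem:risk}
If $\E_{f_0}\Fcal(Q)\leq\eta n/2+G_n$, where $G_n\geq n^{c_0}$ for a fixed $c_0>0$, then
\[
\Rcal(Q)+\E_{f_0}\int\norm{f-f_0}_n^2\dd Q\lesssim G_n/n.
\]
\end{lemma}

The proof is in Appendix~\ref{app:risk}. Since $\Fcal(Q)=\Fcal(\Pi_n^\eta)+\KL(Q\,\|\,\Pi_n^\eta)$, the lemma tolerates a divergence from the posterior that grows like a power of $n$.

\section{An annealed birth--death sampler}

\subsection{Moves and schedule}

For $0\leq s\leq1$, let $\Pi_{n,s}\propto e^{-D-sE}\,\Pih$. This is the posterior law of $S$ for the responses $\sqrt s\,Y$. Put
\[
W_s(S)=-\log\pi(k(S))+D(S)+sE(S).
\]
A \emph{step} at level $s$, from a state $S$ of width $k$, first selects a size $\ell$. The \emph{single-unit sampler} takes $\ell=1$. The \emph{block sampler} takes $\ell=1$ with probability $1/2$ and otherwise draws $\ell$ uniformly from $\{1,\ldots,n\}$. A fair coin then selects a birth or a death. A birth draws $\ell$ independent units from $\gamma$ and places them at a uniformly chosen set of $\ell$ among $k+\ell$ positions. A death removes $\ell$ uniformly chosen units, and is rejected if $\ell\geq k$. The proposal $S'$ is accepted with probability $1\wedge e^{W_s(S)-W_s(S')}$. The proposal is reversible for $\sum_k\gamma^{\otimes k}$, so the step is reversible for $\Pi_{n,s}$.

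A run of length $T$ is as follows.
\begin{enumerate}
\item Draw $S_0$ from $\Pih$.
\item For $t=1,\ldots,T$, obtain $S_t$ from $S_{t-1}$ by three steps at level $s_t=t/T$, followed if desired by any Markov kernel that preserves $\Pi_{n,s_t}$.
\item Draw the output coefficients from their posterior given $S_T$.
\end{enumerate}
Let $Q_T$ be the law of the result given the data. The optional kernel accommodates, for example, random-walk or gradient updates of the hidden weights. A step between states of width at most $k$ takes $O(n^2k+n^3)$ real arithmetic operations. Apart from the optional kernel, a run of polynomial length therefore takes polynomial expected time; see \eqref{eq:width}.

\subsection{A bound on the free energy}

Put $R=\sqrt d+2$. A \emph{triple} $\tau$ consists of $c\in\R^3$ and $w_1,w_2,w_3\in[-R,R]^{d+1}$. Its function and its cost are
\[
\psi_\tau=\sum_{i=1}^3c_i\rho_{w_i},\qquad N(\tau)=\norm{\psi_\tau}_n+\frac{\norm c_2}{\sqrt{n\bar v_n}}.
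\]
A \emph{representation} of a function $g$ is a finite signed measure $\mathsf m$ on triples such that $N(\mathsf m):=\int N(\tau)\dd|\mathsf m|$ is finite and $g=\int\psi_\tau\dd\mathsf m$ on $\Xcal$. Finally, let $\overline E_\ell=\int E\dd\gamma^{\otimes\ell}$ for $\ell\geq1$, and $\overline E_0=\eta\norm Y_2^2/2$.

\begin{proposition}[Free energy after annealing]\label{prop:free}
There is $A$, depending only on $d$ and $\nu$, such that the following hold for every $T\geq n^A$ and every data set with $\norm Y_2\leq n$.

\textup{(i)} For both samplers and every $g$ with a representation $\mathsf m$,
\[
\Fcal(Q_T)\leq\frac\eta2\norm{Y-\mathbf g}_2^2+C\sqrt{n\log n}\,N(\mathsf m)+C\log n.
\]

\textup{(ii)} For the block sampler,
\[
\Fcal(Q_T)\leq\frac1T\sum_{t=1}^T\min_{0\leq\ell\leq n}\Bigl\{\overline E_\ell+\frac{C\ell\log n}{s_t}\Bigr\}+C\log n.
\]
\end{proposition}

No model for the data is assumed here. The proof is in Appendix~\ref{app:chain}.

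\section{Prediction risk and a computational threshold}

Let $\Hcal_r^\beta(M)$ contain the functions on $\R^r$ whose derivatives of orders $0,\ldots,\lceil\beta\rceil-1$ are bounded by $M$, those of highest order being H\"older with exponent $\beta-\lceil\beta\rceil+1$ and constant $M$. For $1\leq r\leq d$, the multi-index class $\mathcal I_r^\beta(M)$ consists of the functions $x\mapsto\varphi(Ux)$, where $\varphi\in\Hcal_r^\beta(M)$ and $U\in\R^{r\times d}$ has orthonormal rows. For $r=d$ it contains $\Hcal_d^\beta(M)$.

The approximation class $\mathcal A^\alpha(M)$ consists of the measurable $f_0:[-1,2]^d\to[-M,M]$ for which there are networks $g_k$ of every width $k\geq1$ with
\[
\norm{g_k-f_0}_{\Lcal^2([-1,2]^d)}\leq Mk^{-\alpha},\qquad\sum_m|a_m|\norm{w_m}_2\leq Mk^M.
\]
It imposes no smoothness and no separation between the units of $g_k$.

\begin{theorem}[Adaptation by single-unit moves]\label{thm:single}
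Let $T\geq n^A$. The following bounds hold for both samplers.

\textup{(i)} Let $\beta>0$ and $1\leq r\leq d$, with $2\beta+r\geq3$ if the prior is Gaussian. For every design law,
\[
\sup_{f_0\in\mathcal I_r^\beta(M)}\Rcal(Q_T)\lesssim
\begin{cases}
(\log n/n)^{2\beta/(2\beta+r)},&\beta<r/2,\\
(\log n/n)^{1/2}\log n,&\beta=r/2,\\
(\log n/n)^{1/2},&\beta>r/2.
\end{cases}
\]

\textup{(ii)} Let $\alpha>0$. For the Student prior and every design law with a bounded density,
\[
\sup_{f_0\in\mathcal A^\alpha(M)}\Rcal(Q_T)\lesssim(\log n)^{d+2}\,n^{-\min\{2\alpha/(2\alpha+1),\,1/2\}}.
\]
\end{theorem}

The exponent in (i) depends on $r$ and not on $d$, although $U$ is unknown. It is minimax when $\beta\leq r/2$ \citep{stone1982}. For $\alpha\leq1/2$ the exponent in (ii) is minimax too, because $\mathcal A^\alpha(M)$ contains a H\"older ball of smoothness $\alpha d$ when $M$ is large \citep{yangzhou2025}.

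\begin{theorem}[Higher smoothness by block moves]\label{thm:block}
Let $T\geq n^A$, $0<\beta<(d+3)/2$ and $2\beta+(1+\kappa)d\geq3$. For every design law with a bounded density, the block sampler satisfies
\begin{equation}\label{eq:block}
\sup_{f_0\in\Hcal_d^\beta(M)}\Rcal(Q_T)\lesssim(\log n/n)^{2\beta/(2\beta+d)}.
\end{equation}
\end{theorem}

The condition involving $\kappa$ always holds for the scaled Gaussian prior. For the Student prior with $d\geq2$, it holds when $\beta\geq d/2$, and Theorem~\ref{thm:single} covers $\beta<d/2$. In both cases one algorithm attains \eqref{eq:block} for all $0<\beta<(d+3)/2$.

\begin{remark}[After burn-in]\label{rem:after}
Transitions that preserve $\Pi_n^\eta$ cannot increase $\Fcal$. Both theorems therefore hold for every later draw and, by Jensen's inequality, for averages of clipped draws. They also hold for the exact posterior, which minimizes $\Fcal$. By Lemma~\ref{lem:risk}, they hold without clipping in the empirical norm.
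\end{remark}

The last theorem concerns all chains that change the width gradually. Their proposals may use the data in any way, and they may even sample exactly at each fixed width.

\begin{theorem}[A barrier at $n^{-1/2}$]\label{thm:barrier}
Let $d\geq2$ and let $P_X$ have density proportional to $\exp(-\norm{x-x_0}_2^{-1/3})$, where $x_0$ is the centre of $\Xcal$. Fix $0<\delta<1$, $M>0$ and $\ell_0\geq1$. There are $c>0$ and targets $f_{0,n}$, which for every $\beta$ eventually belong to $\Hcal_d^\beta(M)$, with the following property.

Start a Markov chain from $\Pih$ and make $T\leq n^{c\log\log n}$ transitions. Suppose that transition $t$ preserves $\Pi_{n,s_t}$, where $0\leq s_1\leq\cdots\leq s_T\leq1$, and increases the width by at most $\ell_0$. Let $f$ be drawn from the posterior given the final state. Then, with probability tending to one over the data and the chain,
\[
\norm{C_M\circ f-f_{0,n}}_P^2\geq n^{-1/2-\delta}.
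\]
\end{theorem}

The choice $s_t\equiv1$ covers chains without annealing. For the single-unit sampler with Student weights, no optional kernel and $d\geq2$, Theorems~\ref{thm:single} and~\ref{thm:barrier} and the minimax lower bound determine the worst-case exponent over $\Hcal_d^\beta(M)$ and bounded design densities. For polynomial $T\geq n^A$, it is exactly $\min\{2\beta/(2\beta+d),1/2\}$.

\begin{remark}[Optimal estimation without mixing]
Take $\delta<3/(4d+6)$. By Remark~\ref{rem:after}, applied with $\beta$ close to $(d+3)/2$, the exact posterior has risk $o(n^{-1/2-\delta})$ at $f_{0,n}$. The total variation distance between the law of the chain and the posterior therefore tends to one in probability. These targets also belong to the H\"older balls on which Theorem~\ref{thm:single} is near-minimax. That theorem thus cannot follow from a mixing bound.
\end{remark}

The three theorems are proved in Appendices~\ref{app:ridge}, \ref{app:block} and~\ref{app:barrier}.

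\section{Discussion}

\subsection{Running time and annealing}

The proof gives $A=12d+O_\nu(1)$, because it waits for three blind proposals to land near prescribed units. We have not tried to reduce this exponent. The analysis assumes exact real arithmetic. It also uses the scaling of the responses, which leaves $D$ unchanged and keeps the network from growing too large early in the run. We do not prove upper bounds for a chain run at $s=1$ throughout, or for the parallel tempering scheme of \citet{nguyen2026}.

\subsection{Further questions}

The density in Theorem~\ref{thm:barrier} vanishes at one point. We do not know whether single-unit moves pass $n^{-1/2}$ under a density bounded away from zero, or whether some polynomial-time sampler attains the exponent $2\alpha/(2\alpha+1)$ on all of $\mathcal A^\alpha(M)$ when $\alpha>1/2$. Our upper bounds concern prediction, and do not show that the chain reproduces posterior credible sets. Deep networks require further ideas, because their units do not enter additively.

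\appendix

\section{Analysis of the chain}\label{app:chain}

We prove Proposition~\ref{prop:free}. The data are fixed, and $\PP$ and $\E$ refer to the sampler. For the Gaussian families, read $\nu=1$ in all exponents. We repeatedly use the Donsker--Varadhan inequality
\begin{equation}\label{eq:DV}
\int\phi\dd\mu\leq\KL(\mu\,\|\,\mu')+\log\int e^\phi\dd\mu'.
\end{equation}

\paragraph{Step 1: the free-energy balance.}
Let $\mu_t$ be the law of $S_t$, and put
\[
\Fcal_s(\mu)=\int(D+sE)\dd\mu+\KL(\mu\,\|\,\Pih)\geq0.
\]
This differs from $\KL(\mu\,\|\,\Pi_{n,s})$ by a term independent of $\mu$. By \eqref{eq:collapse}, $\Fcal(Q_T)=\Fcal_1(\mu_T)$. Adding $yy^\top$ to a matrix that dominates $I$ increases its log-determinant by at most $\log(1+\norm y_2^2)$. Hence $2D(S)\leq\sum_m\log(1+nk^\kappa v_m\norm{w_m}_1^2)$, and
\begin{equation}\label{eq:initial}
\Fcal_0(\mu_0)=\int D\dd\Pih\leq C\log n.
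\end{equation}
Raising the level from $s_{t-1}$ to $s_t$ increases the free energy by $\E E(S_{t-1})/T$. The three steps then reduce it by some $\Delta_t\geq0$, and the optional kernel cannot increase it. Thus, for every $t\leq T$,
\begin{equation}\label{eq:balance}
\Fcal_{s_t}(\mu_t)+\sum_{i=1}^t\Delta_i\leq C\log n+\frac1T\sum_{i=1}^t\E E(S_{i-1})\leq C\log n+\tfrac12\norm Y_2^2.
\end{equation}
Applying \eqref{eq:DV} with $\phi=k$ and $\mu'=\Pih$ gives
\begin{equation}\label{eq:width}
\E k(S_t)\leq C\log n+\tfrac12\norm Y_2^2.
\end{equation}
From now on $\norm Y_2\leq n$. Then $E\leq n^2/2$, $\sum_t\Delta_t\leq n^2$, and $\PP\{k(S_t)>n^4\}\leq n^{-2}$.

\paragraph{Step 2: large descents are rare.}
Fix $t$ and write $W=W_{s_t}$. For one step from any state, the exponential of the increment of $W$ has mean at most $2$, since accepted and rejected proposals each contribute at most one. Therefore, from any state,
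\begin{equation}\label{eq:climb}
\PP\{W\text{ increases by at least }y\text{ over }j\text{ steps}\}\leq2^je^{-y}.
\end{equation}
Let $S=S_{t-1}$, let $S'$ be the state three steps later, and let $q,q'$ be their densities with respect to $\Pi_{n,s_t}$. The three-step kernel $\mathsf K$ is reversible, so $\mathsf J(\mathrm dS,\mathrm dS')=\Pi_{n,s_t}(\mathrm dS)\mathsf K(S,\mathrm dS')$ is symmetric. The pair $(S,S')$ has law $q(S)\mathsf J$. Under the reversed law $q'(S')\mathsf J$, the state $S$ is obtained from $S'$ by three steps. The divergence of the first law from the second is
\[
\E\log q(S)-\E\log q'(S')=\Delta_t.
\]
For $L>0$ let $\mathcal D_t=\{W(S)-W(S')\geq L\log n\}$. By \eqref{eq:climb}, this event has probability at most $8n^{-L}$ under the reversed law. Taking $\phi=\mathbf1_{\mathcal D_t}$ in \eqref{eq:DV} gives $\PP(\mathcal D_t)\leq\Delta_t+16n^{-L}$. Consequently,
\begin{equation}\label{eq:rare}
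\frac1T\sum_{t=1}^T\PP(\mathcal D_t)\leq\frac{n^2}T+16n^{-L}.
\end{equation}

\paragraph{Step 3: the price of a birth.}
Call a unit \emph{moderate} if $\norm w_\infty\vee v\leq n^{3+10/\nu}$. A draw from $\gamma$ is moderate with probability at least $1-n^{-4}$. Let $S$ have width $k\leq2n^4$, and let $S'$ be obtained by adding a list $S^+$ of $\ell\leq n$ moderate units. Then $\Sigma_{S'}$ equals $(1+\ell/k)^\kappa\Sigma_S$ plus $\ell$ rank-one terms of polynomial size, and it dominates both $\Sigma_S$ and $\Sigma_{S^+}$. The rescaling increases $2D$ by at most $k\kappa\log(1+\ell/k)\leq\kappa\ell$, since $\Sigma_S$ has rank at most $k$. Also $\pi(i)/\pi(i+1)=i/\lambda$. For a constant $C_1$ depending only on $\nu$, we obtain
\begin{equation}\label{eq:birth}
\begin{gathered}
E(S')\leq E(S)\wedge E(S^+),\\
W_s(S')-W_s(S)\leq C_1\ell\log n-s\{E(S)-E(S')\}.
\end{gathered}
\end{equation}
In particular, the birth of one moderate unit is accepted with probability at least $n^{-C_1}$.

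\paragraph{Step 4: improvable states lead to large descents.}
The minimizer in \eqref{eq:E} has residual $\mathbf e_S=(I+\eta\Sigma_S)^{-1}Y$. Define
\[
\Gamma(S)=\max_{\tau:\,c\neq0}\frac{\eta^2(\mathbf e_S^\top\boldsymbol\psi_\tau)^2}{2(\eta\norm{\boldsymbol\psi_\tau}_2^2+\norm c_2^2/\bar v_n)}.
\]
The maximum exists by homogeneity and compactness. Put $L'=L+3C_1+2$. Call a state of width at most $n^4$ \emph{improvable} at level $s$ if
\begin{itemize}
\item[(a)] $s\Gamma(S)>L'\log n$, or
\item[(b)] the block sampler is used and $s\{E(S)-\overline E_\ell\}>L'\ell\log n$ for some $1\leq\ell\leq n$.
\end{itemize}
We claim that, from an improvable state, three steps reduce $W_s$ by at least $L\log n$ with probability at least $n^{-A_0}$, where $A_0=3(4d+4+\nu+C_1)+1$ does not depend on $L$.

In case (a), add the maximizing triple, with $c$ optimally rescaled, to the minimizer in \eqref{eq:E}, and charge it the penalty $\norm c_2^2/(2\bar v_n)$. The objective becomes $E(S)-\Gamma(S)$. This is at most $\eta n^2/2$, so $\norm c_2\leq n^2$ and the new residual has norm at most $n$. Moving each $w_i$ by at most $n^{-4}$ in maximum norm changes $\boldsymbol\psi_\tau$ by $O(n^{-3/2})$, and thus changes the objective by at most one. Increasing the width or the variances only reduces the penalties. Hence any three units with such weights and with variances in $[\bar v_n,2\bar v_n]$ reduce $E$ by at least $\Gamma(S)-1$. By \eqref{eq:birth} they reduce $W_s$ by at least $L\log n$. Each is proposed with probability at least $cn^{-4(d+1)-\nu}$ and accepted with probability at least $n^{-C_1}$, which proves the claim in this case.

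In case (b), Markov's inequality shows that $S^+\sim\gamma^{\otimes\ell}$ has $E(S^+)\leq\overline E_\ell+1$ with probability at least $1/(\overline E_\ell+1)\geq n^{-2}$. With probability at least $n^{-2}/2$ it has this property and all its units are moderate. The first step proposes such a birth with probability at least $n^{-3}/8$. By \eqref{eq:birth} it reduces $W_s$ by at least $L\log n+\log8$, and so it is accepted. By \eqref{eq:climb}, the next two steps increase $W_s$ by less than $\log8$ with probability at least $1/2$. The claim follows.

Take $L=A_0+2$ and $A=A_0+4$. For $T\geq n^A$, the claim, \eqref{eq:rare} and Step~1 give
\[
\frac1T\sum_{t=1}^T\PP\{k(S_{t-1})>n^4\text{, or }S_{t-1}\text{ is improvable at level }s_t\}\leq18n^{-2}.
\]
Since $E\leq n^2/2$, these states contribute at most $9$ to the middle expression in \eqref{eq:balance}.

\paragraph{Step 5: the remaining states fit well.}
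By \eqref{eq:E}, $\eta\norm{\mathbf e_S}_2^2/2\leq E(S)$. For any $g$, therefore,
\[
2E(S)=\eta\mathbf e_S^\top(Y-\mathbf g)+\eta\mathbf e_S^\top\mathbf g\leq E(S)+\frac\eta2\norm{Y-\mathbf g}_2^2+\eta\mathbf e_S^\top\mathbf g.
\]
The definition of $\Gamma$ gives $\eta|\mathbf e_S^\top\boldsymbol\psi_\tau|\leq\sqrt{2n\Gamma(S)}\,N(\tau)$ for every triple. When (a) fails, integration against $\mathsf m$ yields
\[
E(S)\leq\frac\eta2\norm{Y-\mathbf g}_2^2+\sqrt{2L'n\log n/s}\;N(\mathsf m).
\]
Inserting this in \eqref{eq:balance} and using $T^{-1}\sum_ts_t^{-1/2}\leq2$ proves (i). For the block sampler, the failure of (b) gives $E(S)\leq\overline E_\ell+L'\ell\log n/s$ for $1\leq\ell\leq n$, and this is trivially true for $\ell=0$. This proves (ii).\qed

\section{From free energy to risk}\label{app:risk}

Write $P_n$ for the empirical law of the covariates.

\begin{lemma}[Uniform deviations]\label{lem:dev}
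Let $\Psi:\Xcal\times\R\to[0,1]$ be measurable, with $|\Psi(x,y)-\Psi(x,y')|\leq C|C_B(y)-C_B(y')|$ for some fixed $B$. There is a random variable $Z\geq0$ with $\E_{f_0}Z\lesssim1$ such that, for every $k$ and every network $f$ of width $k$, the function $h=\Psi(\cdot,f(\cdot))$ satisfies
\begin{equation}\label{eq:ratio}
(P_Xh-3P_nh)\vee(P_nh-3P_Xh)\leq(Ck\log n+Z)/n,
\end{equation}
and, for $y\in\{0,1\}$,
\begin{equation}\label{eq:noise}
\{\xi^\top(\mathbf f-y\mathbf f_0)\}^2\leq(Ck\log n+Z)\norm{\mathbf f-y\mathbf f_0}_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Half-spaces cut out at most $(2n+1)^{d+1}$ subsets of $2n$ points, and a unit with a given active set lies in a space of dimension at most $d+1$. On any $2n$ points, networks of width $k$ therefore lie in a union of $n^{Ck}$ vector spaces of dimension at most $(d+1)k$.

We use two results from \citet{haussler1992}. First, a $j$-dimensional vector space of functions, clipped to $[-B,B]$, has empirical $\Lcal^1$ covering numbers at most $(C/\epsilon)^{Cj}$ at radius $\epsilon\leq1$. Second, if a class of $[0,1]$-valued functions has covering number at most $N_\epsilon$ at radius $c\epsilon$ on every $2n$ points, then
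\[
\PP\{|P_nh-P_Xh|>(\epsilon+P_nh+P_Xh)/2\text{ for some }h\}\leq4N_\epsilon e^{-cn\epsilon}.
\]
Here $N_\epsilon\leq n^{Ck}$ for $\epsilon\geq1/n$. Take $\epsilon=(C'k\log n+z)/n$ with $C'$ large and sum over $k$. Then \eqref{eq:ratio} holds with $Z=z$ outside an event of probability $Ce^{-cz}$.

For \eqref{eq:noise}, condition on the covariates and adjoin $\mathbf f_0$ to each of the vector spaces. A projection $\mathsf P$ of rank $j$ satisfies $\E\exp(\norm{\mathsf P\xi}_2^2/4)=2^{j/2}$. A union bound over the spaces and over $k$ gives the same exponential tail.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:risk}]
Put $\mathsf L(f)=\frac\eta2(\norm{Y-\mathbf f}_2^2-\norm\xi_2^2)$. The hypothesis says that
\[
\E_{f_0}\Bigl\{\int\mathsf L\dd Q+\KL(Q\,\|\,\Pi)\Bigr\}\leq G_n.
\]
Since $\eta\leq1$, we have $\E_{f_0}e^{-\mathsf L(f)}\leq1$. Apply \eqref{eq:DV} with $\phi=k\log G_n-\mathsf L$, take expectations and use Jensen's inequality:
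\[
\log G_n\cdot\E_{f_0}\int k\dd Q\leq G_n+\log\sum_k\pi(k)G_n^k\leq G_n+\log G_n+\lambda G_n.
\]
As $G_n\geq n^{c_0}$, it follows that $\E_{f_0}\int k\log n\dd Q\lesssim G_n$. By \eqref{eq:noise},
\[
\frac2\eta\mathsf L(f)=\norm{\mathbf f-\mathbf f_0}_2^2-2\xi^\top(\mathbf f-\mathbf f_0)\geq\frac n2\norm{f-f_0}_n^2-2(Ck\log n+Z).
\]
This proves the empirical bound. Clipping does not increase $|f-f_0|$, so \eqref{eq:ratio} with $\Psi(x,y)=\{C_M(y)-f_0(x)\}^2/(4M^2)$ proves the bound on $\Rcal(Q)$.
\end{proof}

Inequality \eqref{eq:balance} holds for all data, and $\E_{f_0}\norm Y_2^2\mathbf1\{\norm Y_2>n\}\leq n^{-2}\E_{f_0}\norm Y_2^4\lesssim1$. Both bounds in Proposition~\ref{prop:free} therefore remain valid after taking expectations, with no restriction on $Y$. In particular, for nonrandom $g$ and $\mathsf m$,
\begin{equation}\label{eq:oracle}
\frac1n\Bigl\{\E_{f_0}\Fcal(Q_T)-\frac{\eta n}2\Bigr\}\lesssim\norm{g-f_0}_P^2+\sqrt{\frac{\log n}n}\,\E_{f_0}N(\mathsf m)+\frac{\log n}n.
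\end{equation}

\section{Ridge decompositions and single-unit moves}\label{app:ridge}

All cutoffs in this appendix take values in $[0,1]$, have compact support, and are Gevrey of order two, meaning that their derivatives of order $i$ are bounded by $C^{i+1}(i!)^2$. The Fourier transform of a compactly supported function in this class is at most $Ce^{-c\sqrt{\norm y_2}}$ at frequency $y$. The class is preserved, with uniform constants, by restriction to hyperplanes. It is also preserved by multiplication with a function analytic near the support.

Let $\zeta$ be an even cutoff supported in $[-2,2]$ and equal to one on $[-1,1]$. Put $\zeta_0=\zeta$ and $\zeta_j(\omega)=\zeta(2^{-j}\omega)-\zeta(2^{1-j}\omega)$ for $j\geq1$. For compactly supported $F\in\Lcal^2(\R^r)$, let $F_j$ have Fourier transform $\zeta_j(\norm y_2)\widehat F(y)$, and write $F_{\leq J}=\sum_{j\leq J}F_j$. The hat function
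\[
\Lambda_j(t)=2^j\{\rho(t+2^{-j})-2\rho(t)+\rho(t-2^{-j})\}=\max\{1-2^j|t|,0\}
\]
has transform $\widehat\Lambda_j(\omega)=2^{-j}\widehat\Lambda_0(2^{-j}\omega)$. Here $\widehat\Lambda_0(\omega)=4\sin^2(\omega/2)/\omega^2$ is positive on $[-2,2]$.

\begin{lemma}[Decomposition into hats]\label{lem:hats}
Define $\varkappa_j$ by $\widehat\varkappa_j(\omega)=\frac12(2\pi)^{1-r}|\omega|^{r-1}\zeta_j(\omega)/\widehat\Lambda_j(\omega)$. On $\mathbb S^{r-1}\times[1-R,R-1]$ put $\mathsf c_j(u,t)=\int F(x)\varkappa_j(t-u^\top x)\dd x$. Then, for $\norm x_2\leq\sqrt d$,
\[
F_j(x)=\iint\mathsf c_j(u,t)\Lambda_j(u^\top x-t)\dd t\dd u,\qquad
\norm{\mathsf c_j}_{\Lcal^2}\lesssim2^{j(r+1)/2}\norm{F_j}_{\Lcal^2}.
\]
\end{lemma}

\begin{proof}
First let $t$ range over $\R$. The transform of $\mathsf c_j(u,\cdot)$ is $\widehat F(\omega u)\widehat\varkappa_j(\omega)$, so the double integral equals
\[
\tfrac12(2\pi)^{-r}\int_{\mathbb S^{r-1}}\int_\R\widehat F(\omega u)\zeta_j(\omega)|\omega|^{r-1}e^{\mathrm i\omega u^\top x}\dd\omega\dd u.
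\]
This is $F_j(x)$ in polar coordinates, with counting measure on $\mathbb S^0$. The norm bound follows from Plancherel's theorem and $|\widehat\varkappa_j(\omega)|^2\lesssim2^{j(r+1)}|\omega|^{r-1}\zeta_j(\omega)^2$. For $\norm x_2\leq\sqrt d$, values $|t|>R-1$ do not contribute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}(i)]
Write $f_0(x)=\varphi(Ux)$, and let $F$ be $\varphi$ times a cutoff equal to one on the ball of radius $\sqrt d$. The standard Littlewood--Paley estimates for a compactly supported H\"older function give $\norm{F_j}_{\Lcal^2}\lesssim2^{-j\beta}$ and $\norm{F-F_{\leq J}}_\infty\lesssim2^{-J\beta}$. Take $2^J\asymp(n/\log n)^{1/(2\beta+r)}$ and $g(x)=F_{\leq J}(Ux)$. The assumptions ensure that $2^{3J}\leq n\bar v_n$.

Lemma~\ref{lem:hats} represents $g$ by the triples $\tau_{j,u,t}$ with functions $\Lambda_j(u^\top Ux-t)$. Since $\int\Lambda_j^2\leq2^{-j}$, for any covariates and $j\leq J$ we have
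\[
\iint N(\tau_{j,u,t})^2\dd t\dd u\lesssim2^{-j}+\frac{4^j}{n\bar v_n}\lesssim2^{-j}.
\]
The Cauchy--Schwarz inequality gives $N(\mathsf m)\lesssim\sum_{j\leq J}2^{j(r/2-\beta)}$. The right side of \eqref{eq:oracle} is therefore at most a constant times
\[
2^{-2J\beta}+\sqrt{\log n/n}\sum_{j\leq J}2^{j(r/2-\beta)}.
\]
This has the stated order in each of the three cases, and Lemma~\ref{lem:risk} applies.
\end{proof}

For part (ii), take $r=d$ and $2^J\leq n<2^{J+1}$. Fix a cutoff $\chi$ supported in $[-1,2]^d$ and equal to one on $\Xcal$.

\begin{lemma}[Cost of a network]\label{lem:network}
Assume the Student prior and a bounded design density. Let $G$ be a network of width $k$ with $\sum_m|a_m|\norm{w_m}_2\leq n^{M+1}$, and put $F=\chi G$. The representation of $F_{\leq J}$ in Lemma~\ref{lem:hats} satisfies
\[
\E_{f_0}N(\mathsf m)\lesssim\sqrt k\,(\log n)^{d+1/2}\norm F_{\Lcal^2}+n^{-1}.
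\]
\end{lemma}

\begin{proof}
Put $L_n=C_2\log^2n$ with $C_2$ large, and $R_1=2\sqrt d$. First let $L_n<2^j\leq n$ and put $h=L_n2^{-j}$. For $j\geq1$, the functions $\widehat\varkappa_j$ are dilates of one Gevrey function, multiplied by $2^{jd}$. They are supported in $\{2^{j-1}\leq|\omega|\leq2^{j+1}\}$, and
\begin{equation}\label{eq:kernel}
\int|\widehat\varkappa_j|\lesssim n^{d+1},\qquad|\varkappa_j(t)|\lesssim n^{d+1}e^{-c\sqrt{2^j|t|}}.
\end{equation}
Call a quantity \emph{negligible} if it is $O(n^{d+1}e^{-c\sqrt{L_n}})$. If $l$ is affine with bounded coefficients, the Fourier decay of $\chi l$ makes all its coefficients $\mathsf c_j(u,t)$ negligible.

Consider next $F^0(x)=\chi(x)\rho(u_0^\top x-t_0)$, with $\norm{u_0}_2=1$ and $|t_0|\leq R_1$. We show that its coefficient $\mathsf c_j(u,t)$ is negligible unless, for one sign $\sigma$,
\begin{equation}\label{eq:near}
\norm{u-\sigma u_0}_2\leq h\quad\text{and}\quad|t-\sigma t_0|\leq(R_1+2)h.
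\end{equation}
If $\norm{u-\sigma u_0}_2>h$ for both signs, the component of $u$ orthogonal to $u_0$ has length at least $h/\sqrt2$. Integrating first over the hyperplanes orthogonal to $u_0$, on which the unit is constant, gives $|\widehat{F^0}(\omega u)|\lesssim e^{-c\sqrt{L_n}}$ for $|\omega|\geq2^{j-1}$. So the coefficient is negligible. Suppose instead that the first inequality in \eqref{eq:near} holds and the second fails. Then $u_0^\top x-t_0$ has constant sign on the part of the slab $|u^\top x-t|\leq h$ where $\chi\neq0$. The unit agrees there with an affine function $l$. By \eqref{eq:kernel}, replacing $F^0$ by $\chi l$ changes the coefficient negligibly, so it is again negligible.

Each $\rho_w$ is either affine on the support of $\chi$ or $\norm u_2$ times a unit of the kind just considered. For $C_2$ large, the coefficients of $F$ thus satisfy $|\mathsf c_j|\leq n^{-1}$ outside a set of measure $O(kL_n^d2^{-jd})$. This is also true when $2^j\leq L_n$, with the whole parameter set as the exceptional set.

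The density bound and $\bar v_n=n^2$ give $\E_{f_0}N(\tau_{j,u,t})\lesssim2^{-j/2}$ for all $u,t$ and $j\leq J$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:hats},
\[
\E_{f_0}N(\mathsf m)\lesssim\sum_{j\leq J}2^{-j/2}\bigl\{(kL_n^d2^{-jd})^{1/2}2^{j(d+1)/2}\norm{F_j}_{\Lcal^2}+n^{-1}\bigr\}
\lesssim(kL_n^dJ)^{1/2}\norm F_{\Lcal^2}+n^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}(ii)]
The classes are nested, so we may assume $\alpha\leq1/2$. Take $K=2^I\asymp n^{1/(2\alpha+1)}$ and $g=(\chi g_K)_{\leq J}$. Apply Lemma~\ref{lem:network} to $g_1$ and to the differences $g_{2^i}-g_{2^{i-1}}$, $1\leq i\leq I$, and add the representations. This represents $g$ with
\[
\E_{f_0}N(\mathsf m)\lesssim(\log n)^{d+1/2}\sum_{i=0}^I2^{i(1/2-\alpha)}\lesssim(\log n)^{d+3/2}K^{1/2-\alpha}.
\]

To bound the bias, put $H=\chi\cdot(C_M\circ g_K)$. Since $|f_0|\leq M$, both $\chi f_0$ and $\chi g_K$ are within $MK^{-\alpha}$ of $H$ in $\Lcal^2$. On every line, $g_K$ has at most $K+1$ affine pieces, so the bounded function $H$ has variation $O(K)$. Hence $\norm{H(\cdot+y)-H}_{\Lcal^2}^2\lesssim K\norm y_2$. The map $F\mapsto F_{\leq J}$ is an $\Lcal^2$ contraction, and it is convolution with a Schwartz kernel of integral one at scale $2^{-J}$. It follows that $\norm{H-H_{\leq J}}_{\Lcal^2}^2\lesssim K/n$ and
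\[
\norm{g-f_0}_P^2\lesssim\norm{g-\chi f_0}_{\Lcal^2}^2\lesssim K^{-2\alpha}+K/n.
\]
The right side of \eqref{eq:oracle} is thus $O\{(\log n)^{d+2}K^{-2\alpha}\}$, and Lemma~\ref{lem:risk} applies.
\end{proof}

\section{Random blocks}\label{app:block}

\begin{lemma}[Approximation by prior draws]\label{lem:random}
Let $f_0\in\Hcal_d^\beta(M)$ with $0<\beta<(d+3)/2$, and let the design density be bounded. For $\ell$ independent units from $\gamma$, there are coefficients, depending on the units but not on the data, such that $f=\sum_ma_m\rho_{w_m}$ satisfies
\[
\E\norm{f-f_0}_P^2\lesssim\ell^{-2\beta/d},\qquad\E\sum_ma_m^2/v_m\lesssim\ell^{(3-2\beta)/d}.
\]
\end{lemma}

\begin{proof}
For bounded $\ell$ take $f=0$. Otherwise construct $g$ as in the proof of Theorem~\ref{thm:single}(i), with $r=d$ and $2^J\asymp\ell^{1/d}$, so that $|g-f_0|\lesssim\ell^{-\beta/d}$ on $\Xcal$. Let $\Theta=\mathbb S^{d-1}\times[-R-1,R+1]$. Expanding each hat into its three units gives $g=\int_\Theta\mathsf a(w)\rho_w\dd w$, where $\mathsf a$ vanishes for $|b|>R$ and
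\[
\norm{\mathsf a}_{\Lcal^2}^2\lesssim\Bigl(\sum_{j\leq J}2^{j(d+3)/2-j\beta}\Bigr)^2\lesssim\ell^{1+(3-2\beta)/d}.
\]
Call a sampled unit \emph{usable} if $v\geq1$, $\norm u_2\geq1$ and $\bar w=w/\norm u_2\in\Theta$. On this event $\bar w$ has a subprobability density $p\geq c>0$ on $\Theta$. We give zero coefficients to all other units. It then suffices to bound the sum of the squared coefficients of the functions $\rho_{\bar w}$. Choose two disjoint groups of $\ell'=\lfloor\ell/2\rfloor$ units.

Fix $w\in\Theta$ with $|b|\leq R$. For $h$ below a constant $h_0$, there are $d+1$ disjoint subsets of $\Theta$ within distance $h$ of $w$, each of measure at least $ch^d$, with the following property. For any points $w^0,\ldots,w^d$, one from each subset,
\[
w=\sum_i\theta_iw^i,\qquad\theta_i\geq0,\qquad\sum_i\theta_i\leq2.
\]
To obtain them, take small balls about the vertices of a regular simplex centred at $w$ in the hyperplane $\{(u',b'):u^\top u'=1\}$, and divide each point by $\norm{u'}_2$.

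Let $h_w$ be the smallest dyadic $h\in[\ell^{-1/d},h_0]$ for which usable units of the first group meet all these subsets. Using the first such unit in each subset, put $I_w=\sum_i\theta_i\rho_{w^i}$. If there is no such $h$, put $h_w=1$ and $I_w=0$. For dyadic $h$ in this range, $\PP(h_w>h)\leq(d+1)e^{-c\ell h^d}$, so $\E h_w^3\lesssim\ell^{-3/d}$. The function $\rho_w-I_w$ is $O(h_w)$ on $\Xcal$. It vanishes where $|u^\top x+b|>Ch_w$, because the units involved are then all active or all inactive. The density bound gives $\E\norm{\rho_w-I_w}_P^2\lesssim\ell^{-3/d}$, uniformly in $w$.

Summing over the usable units of the second group, define
\[
f=\int_\Theta\mathsf a(w)I_w\dd w+\frac1{\ell'}\sum_m\frac{\mathsf a(\bar w_m)}{p(\bar w_m)}(\rho_{\bar w_m}-I_{\bar w_m}).
\]
Given the first group, $f$ is an average of $\ell'$ independent terms with mean $g$. Hence
\[
\E\norm{f-g}_P^2\lesssim\ell^{-1-3/d}\norm{\mathsf a}_{\Lcal^2}^2\lesssim\ell^{-2\beta/d}.
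\]
Given the first group, its coefficient vector is an average of $\ell'$ independent centred vectors, each with second moment $O(\norm{\mathsf a}_{\Lcal^2}^2)$. The coefficients of the second group are $\mathsf a(\bar w_m)/\{\ell'p(\bar w_m)\}$. In both groups the expected sum of squares is $O(\norm{\mathsf a}_{\Lcal^2}^2/\ell)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Insert the coefficients of Lemma~\ref{lem:random} in \eqref{eq:E}. Since $(3-2\beta)/d-\kappa\leq1$,
\[
\E_{f_0}\overline E_\ell-\eta n/2\lesssim n\ell^{-2\beta/d}+\ell,\qquad\ell\geq1.
\]
Also $\E_{f_0}\overline E_0-\eta n/2\lesssim n$. At level $s$, choose $\ell=\lfloor(sn/\log n)^{d/(2\beta+d)}\rfloor$. Whether or not this is zero,
\[
\E_{f_0}\overline E_\ell+\frac{C\ell\log n}s-\frac{\eta n}2\lesssim n\Bigl(\frac{\log n}{sn}\Bigr)^{2\beta/(2\beta+d)}.
\]
The function $s^{-2\beta/(2\beta+d)}$ is decreasing and integrable on $(0,1]$, so its average over $s_1,\ldots,s_T$ is bounded. Proposition~\ref{prop:free}(ii), in expectation, and Lemma~\ref{lem:risk} complete the proof.
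\end{proof}

\section{The barrier}\label{app:barrier}

We prove Theorem~\ref{thm:barrier}. The target is a bump in a region that contains about $\sqrt n$ observations. A narrow network cannot fit it without making larger errors elsewhere, so the likelihood gives the chain no incentive to grow.

Put $K=\lfloor\delta\log n/10\rfloor$ and $h=(\frac12\log n)^{-3}$, and let $O$ be the ball of radius $h$ about $x_0$. The design density is at most $Cn^{-1/2}$ on $O$. Let $\phi:\R^d\to[0,1]$ be smooth and positive exactly on the open unit ball, and set
\[
f_0(x)=f_{0,n}(x)=n^{-\delta/4}\phi\{(x-x_0)/h\}.
\]
Every derivative of $f_{0,n}$ tends uniformly to zero, which gives the asserted membership in H\"older balls. Integrating over annuli of fixed relative width, arbitrarily near the boundary of $O$, shows that
\begin{equation}\label{eq:size}
\norm{f_0}_P^2\geq n^{-1/2-\delta/2-o(1)}.
\end{equation}
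Apply Lemma~\ref{lem:dev} with $\Psi(x,y)$ equal to $y^2\wedge1$, to $(y/M)^2\wedge1$ and to $\mathbf1_O(x)(|y|\wedge1)$. We work on the event that the three variables $Z$ are at most $\log n$. Its probability tends to one.

\paragraph{Step 1: narrow networks are nearly orthogonal to the target.}
Let $f$ have width $k\leq K$. Since $d\geq2$, there are unit vectors $e_m\perp u_m$. By a union bound for a uniformly random direction, some unit vector $e$ satisfies $|e^\top e_m|\geq c/K$ for all $m$. Choose the signs so that $e^\top e_m>0$, and put $y_I=\sum_{m\in I}e_m/(4K)$ for $I\subset\{1,\ldots,k\}$. Differencing in direction $e_m$ annihilates unit $m$, which is a classical device for ridge functions \citep{pinkus2015}. Thus $\sum_I(-1)^{|I|}f(x+y_I)=0$, and $\bar f=|f|\wedge1$ satisfies
\[
\bar f(x)\leq\sum_{I\neq\emptyset}\bar f(x+y_I).
\]
For $I\neq\emptyset$ we have $c/(4K^2)\leq\norm{y_I}_2\leq1/4$, while $h=o(K^{-2})$. So $O+y_I\subset\Xcal$, and the density on this set is at least $e^{-CK^{2/3}}=n^{-o(1)}$. Consequently,
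\begin{equation}\label{eq:hole}
\int_O\bar f\dd P_X\leq2^Kn^{-1/2+o(1)}\norm{\bar f}_P.
\end{equation}

Suppose that $\norm{\mathbf f}_2=1$, so that $\bar f=|f|$ at the covariates. By \eqref{eq:ratio}, $\norm{\bar f}_P\lesssim n^{-1/2}\log n$. Combining this with \eqref{eq:hole}, $2^K\leq n^{\delta/10}$ and the other direction of \eqref{eq:ratio} gives
\[
\sum_{i:X_i\in O}|f(X_i)|\leq n^{\delta/10+o(1)}.
\]
Hence $|\mathbf f_0^\top\mathbf f|\leq n^{-\delta/8}$. Let $\mathsf P_S$ be the orthogonal projection onto the range of $\Sigma_S$. Together with \eqref{eq:noise}, we have shown that
\begin{equation}\label{eq:proj}
\norm{\mathsf P_S\mathbf f_0}_2\leq n^{-\delta/8},\qquad\norm{\mathsf P_S\xi}_2\lesssim\log n\qquad\text{whenever }k(S)\leq K.
\end{equation}

\paragraph{Step 2: intermediate widths have little mass.}
Put $\mathsf H_S=I-(I+\eta\Sigma_S)^{-1}$, so that $0\preceq\mathsf H_S\preceq\mathsf P_S$. The finite measures
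\[
\mathsf M_s(\mathrm dS)=\exp\{-D(S)+s\eta Y^\top\mathsf H_SY/2\}\,\Pih(\mathrm dS)
\]
are proportional to $\Pi_{n,s}$ and increase with $s$. By \eqref{eq:proj}, $Y^\top\mathsf H_SY\leq\xi^\top\mathsf H_S\xi+1$ when $k(S)\leq K$. By \eqref{eq:collapse} with $\xi$ in place of $Y$,
\[
e^{-D(S)+\eta\xi^\top\mathsf H_S\xi/2}=\int e^{\eta\xi^\top\mathbf f-\eta\norm{\mathbf f}_2^2/2}\,\Pi(\mathrm da\mid S),
\]
and this has expectation at most one. Let $\mathcal B=\{S:K/2<k(S)\leq K\}$. Markov's inequality and the Poisson tail show that, with probability tending to one,
\begin{equation}\label{eq:band}
\mathsf M_1(\mathcal B)\leq n\,\Pih(\mathcal B)\leq n^{-c_1\log\log n}
\end{equation}
for some $c_1>0$.

\paragraph{Step 3: the chain stays narrow.}
We conclude by a bottleneck argument, as in \citet{jerrum1992}. By \eqref{eq:initial}, the event
\[
\mathcal G=\{k(S_0)\leq K/2,\ D(S_0)\leq\log n\sqrt{\log\log n}\}
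\]
has probability tending to one. Given the data, the law of $S_0$ restricted to $\mathcal G$ is at most $n^{\sqrt{\log\log n}}\mathsf M_0$. Since $\mathsf M_s$ increases with $s$ and transition $t$ preserves $\mathsf M_{s_t}$, induction shows that the law of $S_t$ on $\mathcal G$ is at most $n^{\sqrt{\log\log n}}\mathsf M_{s_t}$. Take $c=c_1/2$. By \eqref{eq:band} and a union bound over $t\leq T$, the chain avoids $\mathcal B$ with probability tending to one. For large $n$ it cannot jump over $\mathcal B$, so $k(S_T)\leq K/2$.

Given $S=S_T$, the vector $\mathbf f$ is Gaussian with mean $\mathsf H_SY$ and covariance $\mathsf H_S/\eta$. By \eqref{eq:proj}, its squared norm has conditional mean $O(\log^2n)$. Inequality \eqref{eq:ratio} then shows that $\norm{C_M\circ f}_P^2$ is $O(n^{-1}\log^2n)$ in probability. Comparing this with \eqref{eq:size} proves the theorem.\qed

\end{document}
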